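\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pr}[1]{\mathbb{P}^{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gd}{\widehat{G}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\begin{center}
{\bf\large Toric Fano manifolds with invariant Picard number one}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent Let $X$ be a smooth projective toric variety over $\C$, of
positive dimension. Any group of automorphisms of $X$ acts on $\Pic X$
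through a finite group $\Gamma$. Suppose that
\begin{equation}\label{rankone}
\rk\,(\Pic X)^{\Gamma}=1.
\end{equation}
Then $X$ is Fano, because $-K_X$ is invariant, effective and non zero. By
\cite{CFST1}, the toric manifolds admitting such a group are those that occur
as general fibres of Mori fibre spaces, with $\Gamma$ in the role of the
monodromy. With $\Gamma$ a Galois group, \eqref{rankone} describes toric
varieties of Picard number one over a non closed field.

In this paper we classify these varieties, in all dimensions, when $\Gamma$
is \emph{abelian} or has \emph{prime power order}. Call a pair of integers
$(p,q)$ \emph{admissible} if $p=q=1$, or if $2\leq p<q$ and $p,q$ are
coprime. For such a pair and $k\geq 1$ with $kpq>1$, let $W(p,q,k)$ be the
toric variety whose moment polytope is
$$\Big\{(s_{ijh})\in\R_{\geq 0}^{p\times q\times k}\ \Big|\
\sum_{j,h}s_{ijh}=kq\ \text{ for all }i,\quad
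\sum_{i,h}s_{ijh}=kp\ \text{ for all }j\Big\}.$$
It has dimension $kpq-p-q+1$ and Picard number $p+q-1$.

\begin{thm}\label{main}
Let $X$ and $\Gamma$ satisfy \eqref{rankone}.
\begin{enumerate}[(i)]
\item If $\Gamma$ is abelian, then $X\cong W(p,q,k)^t$ for an admissible pair
$(p,q)$ and some $k,t\geq 1$.
\item If the order of $\Gamma$ is a prime power, then
$X\cong(\pr{k-1})^t$ for some $k,t$.
\end{enumerate}
Conversely, every $W(p,q,k)^t$ is smooth and satisfies \eqref{rankone} for a
cyclic group.
\end{thm}

Over a finite field, this solves the classification problem completely.

\begin{cor}\label{finite}
Let $Y$ be a smooth projective variety of Picard number one over a finite
field $F$, and assume that $Y_{\overline F}$ is toric. Then
$Y_{\overline F}\cong W(p,q,k)^t$ for an admissible pair $(p,q)$ and some
$k,t$. Each of these varieties occurs, over every finite field.
\end{cor}

The study of toric Fano manifolds with many symmetries goes back to
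V.~E.~Voskresenski\u{\i} and A.~Klyachko \cite{VK}, who classified the
centrally symmetric ones. The problem of finding all solutions of
\eqref{rankone} was taken up by G.~Codogni, A.~Fanelli, R.~Svaldi and L.~Tasin
\cite{CFST1,CFST2}. They translated it in terms of polytopes, listed the
solutions up to dimension $8$ by computer, and studied the vertex-transitive
examples. We do not know of an earlier classification in arbitrary dimension
for cyclic $\Gamma$.

The varieties in Theorem \ref{main} are themselves known. For $k=1$ they are
due to Voskresenski\u{\i} and Klyachko (see \cite{VK,CFST2}), and in general
they are the toric quiver varieties \cite{AH} of complete bipartite
multigraphs. For instance $W(1,1,k)=\pr{k-1}$, and $W(2,3,1)$ is the del Pezzo
surface of degree six. Our contribution is that there are no others.
For arbitrary $\Gamma$ the problem remains open: we know no further example,
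but our proof uses the hypothesis on the group.

We will work with the lattice of relations among the rays of the fan; see
\cite{ewald} for the toric background. For a finite set $V$, we view elements
of $\R^V$ as functions on $V$. We write $\one$ for the constant function $1$,
$\one_S$ for the indicator function of $S\subset V$, $\delta_v:=\one_{\{v\}}$,
and $\deg\beta:=\sum_v\beta_v$. To a sublattice $L\subset\Z^V$ we attach the
polyhedron
$$\Delta(L):=\{s\in\R^V_{\geq0}\,|\,\langle\beta,s\rangle=\deg\beta
\text{ for all }\beta\in L\}=(\one+L^{\perp})\cap\R^V_{\geq 0}.$$
We call $L$ \emph{smooth} if, for every $s\in\Delta(L)$ and every prime
$\ell$, the restriction
\begin{equation}\label{smooth}
L/\ell L\longrightarrow\F_\ell^{\,\supp s}\quad\text{is injective.}
\end{equation}
Equivalently, $L\to\Z^{\supp s}$ is injective with saturated image. In
particular a smooth lattice is saturated (take $s=\one$), and
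$|\supp s|\geq\rk L$ on $\Delta(L)$.

Suppose that $V$ is the set of primitive generators of the rays of a toric
Fano manifold $X$, and that $L$ is the lattice of integral relations among
them. Then $\Pic X$ is dual to $L$, the class of the invariant divisor $D_v$
is $\beta\mapsto\beta_v$, and $-K_X$ is $\deg$. The map
$u\mapsto(1+\langle v,u\rangle)_v$ identifies the anticanonical polytope of
$X$ with $\Delta(L)$. The zeros of a point $s\in\Delta(L)$ span a cone of the
fan, so they are part of a lattice basis. Hence $L$ is smooth.

\begin{example}
Write $[m]:=\{1,\dotsc,m\}$, let $(p,q)$ be admissible, and let
$V=[t]\times[p]\times[q]\times[k]$. The \emph{standard lattice} of type
$(p,q)$ consists of the functions
$$(f,i,j,h)\longmapsto g(f,i)+g'(f,j),\qquad g,g'\text{ integer valued}.$$
It is saturated, and its polyhedron is the polytope of $W(p,q,k)^t$.

For $t=k=1$ we get the transportation polytope $T(p,q)$ of non negative
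$p\times q$ matrices with row sums $q$ and column sums $p$. View the support
of such a matrix as a bipartite graph on the rows and columns. A connected
component with $i$ rows and $j$ columns satisfies $iq=jp$, so the graph is
connected. The vertices of $T(p,q)$ are the matrices whose support is a tree.

Let $p\geq 2$. The north-west corner rule gives the vertex $u$ such that
$u_{ij}$ is the length of $[(i-1)q,iq]\cap[(j-1)p,jp]$. For $1\leq i<p$, put
$j(i):=\lceil iq/p\rceil$. These column indices are distinct and smaller than
$q$, and
\begin{equation}\label{corner}
u_{i,j(i)}=(iq\bmod p),\qquad u_{i+1,j(i)}=p-(iq\bmod p).
\end{equation}
As $i$ varies, each of these two entries takes all the values
$1,\dotsc,p-1$.
\end{example}

The main part of the paper is the proof of a statement on lattices.

\begin{thm}\label{lattices}
Let $L\subset\Z^V$ be a smooth lattice which contains $\one$ and is stable
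under a transitive group $G$ of permutations of $V$.
\begin{enumerate}[(i)]
\item If $G$ is abelian, then $L$ is standard, up to relabelling $V$.
\item If the order of $G$ is a prime power, then $L$ is standard of type
$(1,1)$: it is spanned by the indicator functions of a partition of $V$ into
sets of equal size.
\end{enumerate}
\end{thm}

In a transitive group of degree $\ell^e$, a Sylow $\ell$-subgroup is still
transitive. So (ii) shows, with no assumption on the group, that a
vertex-transitive smooth Fano polytope with a prime power number of vertices
is a free sum of simplices.

We begin with two lemmas on smooth lattices, which suffice for
Theorem~\ref{lattices}~(ii). We then prove Theorem \ref{lattices} (i), and
deduce Theorem \ref{main} and Corollary~\ref{finite} at the end.

The second part of the next lemma is a form of the adjacency lemma of
C.~Casagrande \cite[Lemma 4]{cas}, which extends observations of O.~Debarre
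\cite{debarre} and B.~Nill \cite{nill}. As in the equality case of
\cite[Theorem 3]{cas}, we will combine it with a positive relation, here
$\one\in L$.

\begin{lemma}\label{adjacent}
Let $L$ be smooth, and let $s\in\Delta(L)$ satisfy $|\supp s|\leq\rk L$, as
every vertex does.
\begin{enumerate}[(i)]
\item There is a basis $(\beta^w)_{w\in\supp s}$ of $L$ such that $\beta^w$
agrees with $\delta_w$ on $\supp s$, and $s_w=\deg\beta^w$.
\item Assume that all degrees in $L$ are multiples of $\kappa>0$, and let
$v\notin\supp s$. Among the $w$ with $s_w=\kappa$, at most one has
$\beta^w_v>0$, and for this one $\beta^w_v=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By smoothness $L\to\Z^{\supp s}$ is an isomorphism, which gives (i). For (ii),
suppose that $s_w=\kappa$ and $\beta^w_v>0$. Let $\tau$ be the largest number
such that
$$s':=s+\tau\Big(\delta_v-\sum_{w'\in\supp s}\beta^{w'}_v\delta_{w'}\Big)$$
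is non negative. Then $0<\tau\leq\kappa/\beta^w_v$ and $s'\in\Delta(L)$. Since
$|\supp s'|\geq\rk L$, exactly one of the non zero coordinates of $s$ has
become zero. By (i) applied to $s'$, the number $\tau=s'_v$ is a multiple of
$\kappa$. Hence $\tau=\kappa$, $\beta^w_v=1$, and $w$ is the coordinate which
has become zero.
\end{proof}

The last assertion of the following lemma is an elementary form of
Voskresenski\u{\i}'s theorem that the Picard group of a smooth
compactification of a torus is flasque (see \cite{vosk}).

\begin{lemma}\label{descent}
Let $L\subset\Z^V$ be smooth.
\begin{enumerate}[(i)]
\item Let $\pi\colon V\to V'$ be surjective, and let $L'\subset\Z^{V'}$ be a
saturated lattice with $\pi^*L'\subset L$ and
$\pi^*(L'^{\perp})\subset L^\perp$. Then $L'$ is smooth.
\item Let $K$ be a group of permutations of $V$ which preserves $L$ and whose
orbits have equal size. Then $L^K\subset\Z^{V/K}$ is smooth, and
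$(L/\ell L)^K=L^K/\ell L^K$ for every prime $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $s\in\Delta(L')$, then $\pi^*s\in\Delta(L)$. If $\beta\in L'$ is
divisible by $\ell$ on $\supp s$, then $\pi^*\beta\in\ell L$. So $\beta$ is
divisible by $\ell$ everywhere, and $\beta\in\ell L'$.

(ii) By averaging, an invariant function orthogonal to $L^K$ is orthogonal to
$L$. So (i) applies to $\pi\colon V\to V/K$. Let $s$ be a vertex of
$\Delta(L^K)$. By \eqref{smooth}, $(L/\ell L)^K$ embeds in the space of
invariant $\F_\ell$-valued functions on $\supp\pi^*s$, whose dimension is
$|\supp s|=\rk L^K$. It also contains $L^K/\ell L^K$, which has the same
dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattices} (ii)]
We use induction on $|V|$, the case $|V|=1$ being clear. Let $G$ be an
$\ell$-group and $z\in G$ a central element of order $\ell$. As $G$ is
transitive, $z$ has no fixed point. By Lemma \ref{descent} and induction,
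$L^{\langle z\rangle}$ is spanned by $\one_{B_1},\dotsc,\one_{B_a}$, where
$B_1,\dotsc,B_a$ is a partition of $V$ into $z$-stable sets, permuted
transitively by $G$. Write $|B_i|=\ell\kappa$. For $\beta\in L$ define
$j(\beta)\in\Z^a$ by
$$\beta+z\beta+\cdots+z^{\ell-1}\beta=\sum_i j_i(\beta)\one_{B_i},
\quad\text{so that}\quad\deg\beta=\kappa\sum_ij_i(\beta).$$
Fix a vertex $s$ of $\Delta(L)$. It has $\rk L$ non zero coordinates, which
are degrees of elements of $L$. Since $\one\in L$, their sum is
$|V|=a\ell\kappa$.

If $\ell$ divides $\sum_ij_i(\beta)$ for all $\beta$, these coordinates are at
least $\ell\kappa$. Then $\rk L\leq a$ and $L=L^{\langle z\rangle}$, so we are
done.

Otherwise, the image of $j$ in $\F_\ell^a$ is a $G$-submodule not contained in
the hyperplane of sum zero. This hyperplane is the only maximal submodule,
because $\F_\ell^a$ is a quotient of the local ring $\F_\ell[G]$. So $j$ is
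surjective modulo $\ell$. Thus $(z-1)^{\ell-1}=1+z+\cdots+z^{\ell-1}$ has rank
$a$ on $L/\ell L$. It follows that $z$ has $a$ Jordan blocks of size $\ell$,
and $\rk L\geq a\ell$. Therefore all non zero coordinates of $s$ are equal to
$\kappa$. The basis in Lemma \ref{adjacent} satisfies $\sum_w\beta^w=\one$, so
part (ii) of that lemma shows that the $\beta^w$ are the indicator functions
of a partition of $V$ into sets of size $\kappa$.
\end{proof}

We turn to an abelian group $G$, and identify $V$ with $G$. We write the
character group $\Gd$ additively, and denote by $\Gd_\ell$ its $\ell$-primary
part. If $L\subset\Z^G$ is stable under translations, then $L\otimes\C$ is
spanned by a subset $D\subset\Gd$, the \emph{spectrum} of $L$, and
$L^\perp\otimes\C$ is spanned by the other characters. By Galois theory, the
spectra are the subsets stable under multiplication by the integers prime to
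$|G|$. A saturated lattice is determined by its spectrum.

\begin{lemma}\label{subgroup}
Let $D$ be the spectrum of a smooth lattice $L$, let $\ell$ be a prime, and
let $\chi\in\Gd$ have order prime to $\ell$. Then
$D_\chi:=\{\psi\in\Gd_\ell\,|\,\chi+\psi\in D\}$ is empty or a subgroup.
Consequently $D$ is a union of subgroups.
\end{lemma}
\begin{proof}
We first show that for subgroups $H'\subset H\subset\Gd_\ell$ with
$[H:H']=\ell$,
\begin{equation}\label{growth}
|D_\chi\cap H|\leq\ell\,|D_\chi\cap H'|.
\end{equation}
Write $G=G_\ell\times G'$, with $G_\ell$ the $\ell$-primary part. By Lemma
\ref{descent} we may divide $G_\ell$ by the annihilator of $H$, and so assume
that $H=\Gd_\ell$. The annihilator of $H'$ in $G_\ell$ is then a group
$K=\langle z\rangle$ of order $\ell$.

Let $R$ be the localization at a prime over $\ell$ of the ring generated by
the $|G|$-th roots of unity, and let $\F$ be its residue field. Let
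$e\in R[G']$ be the idempotent which projects onto the span of
$\chi+\Gd_\ell$. The space $M:=e(L\otimes\F)$ has dimension $|D_\chi|$. By
Lemma \ref{descent} we have $M^K=e(L^K\otimes\F)$, which has dimension
$|D_\chi\cap H'|$. Since $(z-1)^\ell=0$ on $M$, we get \eqref{growth}.

Suppose that $D_\chi$ is not empty. Then $0\in D_\chi$, by repeated use of
\eqref{growth}. If $D_\chi$ is not a subgroup, choose a minimal subgroup $H$
such that $S:=D_\chi\cap H$ is not a subgroup. Then $S$ generates $H$, and $S$
is stable under multiplication by integers prime to $\ell$.

If $H$ is cyclic, $S$ contains all its $(\ell-1)|\ell H|$ generators. Then
\eqref{growth} with $H'=\ell H$ gives $\ell H\subset S$, so $S=H$, a
contradiction. If $H$ is not cyclic, $S$ is a union of subgroups by
minimality. Take $\psi,\psi'\in S$ with $\psi+\psi'\notin S$; they generate
$H$. The proper subgroups $\langle\psi,\ell\psi'\rangle$ and
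$\langle\ell\psi,\psi'\rangle$ lie in $S$, so $|S|\geq(2\ell-1)|\ell H|$. For
$H':=\langle\psi+\psi'\rangle+\ell H$ we have $S\cap H'=\ell H$, which
contradicts \eqref{growth}.

It follows that an element of $D$ stays in $D$ when one of its primary
components is replaced by a multiple. This gives the last assertion.
\end{proof}

To control the interaction of different primes, we exclude five families of
lattices. Let $V=X_1\times\cdots\times X_r$ with all $|X_i|\geq2$, and let
$\mathcal F$ be a family of subsets of $[r]$. Denote by $L(\mathcal F)$ the
lattice of integer valued functions of the form $\sum_{F\in\mathcal F}g_F$,
where $g_F$ is rational and depends only on $(x_i)_{i\in F}$. Up to the factor
$|V|$, a point of $\Delta(L(\mathcal F))$ is a probability law on $V$ under
which $(x_i)_{i\in F}$ is uniform for every $F\in\mathcal F$.

\begin{lemma}\label{five}
None of the following lattices is smooth:
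\begin{enumerate}[(a)]
\item $L(\{1\},\{2\},\{3\})$, for $r=3$;
\item $L(\{1,2\},\{2,3\},\{3,4\})$, for $r=4$;
\item $L(\{1,3\},\{1,4\},\{2,3\},\{2,4\})$, for $r=4$, when $|X_1|$ is prime
to $|X_2|$ and $|X_3|$ is prime to $|X_4|$;
\item $L(\mathcal F)$, when $r\geq3$, the $|X_i|$ are distinct primes, and
$\mathcal F$ consists of all subsets of size $r-1$;
\item the saturated lattice on $\F_p^2\times\F_q^2=\{(x,y)\}$ spanned over
$\Q$ by the functions of $x$, the functions of $y$, and the functions of
$(x_i,y_i)$ for $i\in J$. Here $p<q$ are primes, $x_0,\dotsc,x_p$ are pairwise
independent linear forms in $x$, $y_0,\dotsc,y_p$ are pairwise independent
linear forms in $y$, and $\{0,1\}\subset J\subset\{0,\dotsc,p\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Observe that each $X_i$ has a subset of density in $[\frac13,\frac12]$.

\smallskip

(a) Let $\xi_i(x_i)$ be the indicator function of such a subset, of density
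$\alpha_i$. Give $(\xi_1,\xi_2,\xi_3)$ the value $(1,1,0)$ with probability
$\frac12(\alpha_1+\alpha_2-\alpha_3)$, the values $(1,0,1)$ and $(0,1,1)$ with
the analogous probabilities, and the value $(0,0,0)$ otherwise. Then choose
each $x_i$ uniformly, given $\xi_i$. Every $x_i$ is uniform. The function
$\xi_1+\xi_2+\xi_3$ is even on the support of this law but not on all of $V$,
so \eqref{smooth} fails for $\ell=2$.

\smallskip

(b) Let $\xi(x_1)$ and $\eta(x_4)$ be indicator functions of subsets of
densities $\alpha,\alpha'\in[\frac13,\frac12]$. We take $(x_2,x_3)$ uniform,
prescribe the law of $(\xi,\eta)$ in each cell of the grid $X_2\times X_3$,
and choose $x_1,x_4$ uniformly given $\xi,\eta$. This gives a point of
$\Delta$ provided that the probabilities of $\xi=1$ add up to $\alpha|X_3|$ in
each row, and those of $\eta=1$ add up to $\alpha'|X_2|$ in each column. We
can write
$$\alpha|X_3|=i+\sigma,\qquad\alpha'|X_2|=i'+\tau,\qquad
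\sigma,\tau\in[\tfrac12,\tfrac32],$$
with integers $0\leq i\leq|X_3|-2$ and $0\leq i'\leq|X_2|-2$. Label two rows
and two columns by $0,1$; they meet in a $2\times2$ square.

In the cells $(0,0)$ and $(1,1)$, let $\eta=\xi$, and let $\xi=1$ with
probability $\frac12(\sigma+\tau-1)$. In the cells $(0,1)$ and $(1,0)$, let
$\eta=1-\xi$, and let $\xi=1$ with probability $\frac12(\sigma-\tau+1)$. In
each of the rows $0,1$, outside the square, let $\xi=1$ in $i$ cells and
$\xi=0$ in the others. Do the same for $\eta$ in the columns $0,1$, with $i'$
cells. In all other rows let $\xi=1$ with probability $\alpha$, and in all
other columns let $\eta=1$ with probability $\alpha'$. Outside the square,
take $\xi$ and $\eta$ independent.

The sums are as required. Put $\varepsilon:=\delta_0-\delta_1$. On the support
of this law, $\varepsilon(x_2)\xi-\varepsilon(x_3)\eta$ depends only on
$(x_2,x_3)$. Subtracting this function of $(x_2,x_3)$, we get a non zero
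element of the lattice which vanishes on the support.

\smallskip

(c) Over $\Q$ the lattice is $L_1\otimes L_2$, where $L_1$ and $L_2$ are the
lattices of two transportation polytopes $T(p,q)$ and $T(p',q')$. Let $u$ be
the vertex of $T(p,q)$ in the Example, let $e:=(1,q)$, and set
$$d:=-\delta_{(p,q)}+\sum_{i=1}^{p-1}
\big(\delta_{(i+1,j(i))}-\delta_{(i,j(i))}\big).$$
Then $\delta_e+d\in L_1^\perp$, and $\supp d\subset\supp u$. By
\eqref{corner}, $d$ takes each of the values $1$ and $-1$ at some entry where
$u=1$. Define $u',e',d'$ likewise for $T(p',q')$. Then
$$s:=u\otimes u'+\delta_e\otimes\delta_{e'}-d\otimes d'$$
lies in $\Delta$. Compared with $u\otimes u'$, its support gains one element
and loses at least two. So $|\supp s|<\rk L_1\cdot\rk L_2$.

\smallskip

(d) Order the sets by increasing size. Let first $r=3$, with sizes $p<q<m$. A
point of $\Delta$ is a list of $m$ matrices in $T(p,q)$ with sum $m\one$.
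Write $m=hp+e$ with $0<e<p$. By \eqref{corner}, after permuting rows and
columns, $T(p,q)$ has a vertex $u$ with $u_{11}=e$. Define $w\in T(p,q)$ by
$$w_{11}=p,\quad w_{i1}=0,\quad w_{1j}=\frac{q-p}{q-1},\quad
w_{ij}=\frac{q}{q-1}\qquad(i,j>1),$$
and put $w':=(m\one-u-hw)/(m-h-1)$. We have $w'_{11}=0$. The other entries of
$w'$ are non negative, because $p+\frac32h\leq m$: for $h=1$ this follows from
$m\geq p+2$, and for $h\geq2$ from $m-p\geq2h-1$. So $w'\in T(p,q)$.

Consider the list formed by $u$, by $h$ copies of $w$, and by $m-h-1$ copies
of $w'$. On the support of each of these matrices, $\delta_{(1,1)}$ agrees
with a function $g(i)+g'(j)$. This holds for $u$ because its support is a
tree; for $w$ take the indicator function of the first column, and for $w'$
take zero. Subtracting these functions from $\delta_{(1,1)}$, layer by layer,
we get a non zero element of the lattice which vanishes on the support.

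For $r>3$, induction gives a point $s$ and a non zero element $\beta$
vanishing on $\supp s$, for the first $r-1$ factors. The entries of $s$ are at
most $|X_1|<m:=|X_r|$. Use $s$ in one layer and $(m\one-s)/(m-1)$ in all the
others, and extend $\beta$ by zero.

\smallskip

(e) Put $\varphi_i:=p\one_{\{x_i=0\}}-1$. For $-\frac1{p-1}\leq c\leq1$, the
function $1+c\varphi_i$ is a probability density with respect to the uniform
law on $\F_p^2$. The probability of $x_i=0$ is affine in $c$, and goes from
$0$ to $1$ on this interval.

Write $q=hp+e$ with $0<e<p$. Consider the law on $\F_p^2$ which gives mass
$e/p$ to the origin and spreads the rest uniformly on $\{x_0x_1\neq0\}$. It is
invariant under $\F_p^*$, so its density is $1+\sum_{i=0}^pc_i(0)\varphi_i$
for some numbers $c_i(0)$. These lie in the interval above, because
$1+c_i(0)\varphi_i$ is the density of $x_i$.

We extend each $c_i$ to a function of $y$, supported on the line $\{y_i=0\}$
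and of sum zero. For $i\geq2$, give it the value $-c_i(0)/(q-1)$ at the non
zero points of the line. For $i=0,1$, give it the value $1$ at $h$ of these
points and $-\frac1{p-1}$ at the others. The corresponding probabilities of
$x_i=0$ then add up to $h+e/p=q/p$ along the line, so the sum is again zero.
Set
$$s(x,y):=1+\sum_{i=0}^pc_i(y)\varphi_i(x).$$
The lines meet only at the origin, so $s\geq0$. Each $c_i\varphi_i$ is
orthogonal to the functions of $x$, of $y$, and of $(x_j,y_j)$ for every $j$.
Hence $s\in\Delta$. On $\supp s$, the function
$\one_{\{x_0=y_0=0\}}-\one_{\{x_1=y_1=0\}}$ depends only on $y$, and we
conclude as in (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattices} (i)]
Let $D\subset\Gd$ be the spectrum of $L$; it contains $0$. We first describe
a way to obtain other smooth lattices from $L$.

Let $H'\subset H$ be subgroups of $\Gd$, with annihilators
$H^\perp\subset H'^\perp$ in $G$. The group $H'^\perp/H^\perp$ has character
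group $H/H'$. Choose a representative $\bar g$ in each coset $g+H'^\perp$, and
map $g\in G$ to the class of $g-\bar g$ in $H'^\perp/H^\perp$. The character
$\chi+H'$ pulls back to $\chi(g)\chi(\bar g)^{-1}$, which is a linear
combination of the characters of $G$ in the coset $\chi+H'$.

Given several pairs $H_i'\subset H_i$, we obtain a map
$\pi\colon G\to Z:=\prod_iH_i'^\perp/H_i^\perp$. A non trivial character
$\zeta=(\zeta_i)$ of $Z$ pulls back to a combination of characters in the
sumset $S(\zeta)\subset\Gd$ of the non trivial cosets $\zeta_i$. Call the
pairs \emph{adapted} if each $S(\zeta)$ avoids $0$, and is either contained in
$D$ or disjoint from it. In this case $\pi$ is surjective, since every
$\pi^*\zeta$ has mean zero. By Lemma~\ref{descent}~(i),
$$D':=\{0\}\cup\{\zeta\neq0\,|\,S(\zeta)\subset D\}$$
is then the spectrum of a smooth lattice on $Z$. If $\chi$ has order a power
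of $\ell$, the \emph{pair of} $\chi$ will be
$\langle\ell\chi\rangle\subset\langle\chi\rangle$.

Consider the graph whose vertices are the non zero elements of $D$ of prime
power order, with $\chi$ \emph{adjacent} to $\psi$ if $\chi+\psi\notin D$. We
agree that $0$ is adjacent to nothing. By Lemma \ref{subgroup}, each
$D\cap\Gd_\ell$ is a group, so adjacent vertices belong to different primes.
By the same lemma,
\begin{equation}\label{nonadj}
\text{the elements of $D\cap\Gd_\ell$ not adjacent to a given vertex form a
group.}
\end{equation}

\smallskip

\emph{Step 1: a character $\chi$ belongs to $D$ if and only if its primary
components belong to $D$ and are pairwise non adjacent.} The condition is
necessary, since $D$ is a union of subgroups. Suppose that $\chi\notin D$
satisfies it and has minimal order. Then $\chi$ has at least three non zero
components. All proper subgroups of $\langle\chi\rangle$ lie in $D$, and no
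generator does. So the pairs of the non zero components of $\chi$ are adapted,
and give the lattice (d) of Lemma \ref{five}, which is impossible.

\smallskip

\emph{Step 2: there is no triangle.} The vertices of a triangle belong to
three different primes. Their pairs are adapted, and give the lattice (a).

\smallskip

\emph{Step 3: no four vertices $a,b,c,d$ induce exactly the two edges $ab$ and
$cd$.} Choose such vertices with minimal product of orders, and let
$H:=\langle a,b,c,d\rangle$. If $\ell$ is the prime of $a$, then $\ell a$ is
not adjacent to $b$, since otherwise it could replace $a$. By \eqref{nonadj},
$\ell a$ is adjacent to no vertex in $H$. Let $H'$ be generated by $\ell a$
and the analogous multiples of $b,c,d$. By \eqref{nonadj} and Step 1,
$D\cap H$ is a union of cosets of $H'$. So the single pair $H'\subset H$ is
adapted, and $D'=(D\cap H)/H'$.

We now work modulo $H'$. Each of $a,b,c,d$ has prime order, at most two of
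them belong to any given prime, and two such are independent because they have
different neighbours. Hence $H/H'$ is the direct sum of the four groups they
generate, and
$$D'\supset\langle a,c\rangle\cup\langle a,d\rangle\cup
\langle b,c\rangle\cup\langle b,d\rangle.$$

Suppose that at least three primes occur. Then each of the two edges has an
endpoint which shares its prime with no other of the four vertices. By
\eqref{nonadj}, no element of $D'$ has non zero coefficients at both endpoints
of an edge. So the inclusion above is an equality, and we get the lattice (c).

Otherwise we may assume that $\langle a,c\rangle\cong\F_p^2$ and
$\langle b,d\rangle\cong\F_q^2$, with $p<q$. By \eqref{nonadj}, every non zero
element of the first plane is adjacent to $b$ or to $d$. So it is non adjacent
to at most one line of the second plane. The same holds with the planes
exchanged. Thus $D'$ is the union of the two planes and of the sums of matched
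lines, for a partial matching between their lines. This matching pairs
$\langle a\rangle$ with $\langle d\rangle$, and $\langle c\rangle$ with
$\langle b\rangle$. We get the lattice (e). Both cases are impossible.

\smallskip

\emph{Step 4: no four vertices $a,b,c,d$ induce exactly the three edges $ab$,
$bc$, $cd$.} Suppose they do, and take the pairs of $a,b,c,d$, with two
exceptions. If $a$ and $c$ belong to the same prime $\ell$, we use for $c$ the
pair $\langle a,\ell c\rangle\subset\langle a,c\rangle$. If $d$ and $b$ belong
to the same prime $\ell'$, we use for $b$ the pair
$\langle d,\ell'b\rangle\subset\langle d,b\rangle$. All four indices are
prime, because $c\notin\langle a\rangle$ and $b\notin\langle d\rangle$ by
\eqref{nonadj}. Let $S_a,S_b,S_c,S_d$ be the four differences
$H_i\smallsetminus H_i'$.

We claim that any $a'\in S_a$, $b'\in S_b$, $c'\in S_c$, $d'\in S_d$ again
induce the path $a'b'c'd'$. The three non adjacencies are clear. In the first
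exceptional case, the elements of $\langle a,c\rangle$ not adjacent to $d'$
form a proper subgroup containing $a$, which therefore lies in
$\langle a,\ell c\rangle$. So $c'$ is adjacent to $d'$ in all cases, and
likewise $a'$ to $b'$. Finally $b'$ is adjacent to $c'$ by Step 3.

In the exceptional cases we have $S_a+S_c=S_c$ and $S_d+S_b=S_b$,
respectively. The only other possible coincidence of primes is between $a$ and
$d$. In that case $a'+d'$ is adjacent to both $b'$ and $c'$, by
\eqref{nonadj}. It follows from Step 1 that the four pairs are adapted, and
that $\zeta\in D'$ exactly when its non trivial components are indexed by a
subset of $\{c,a\}$, $\{a,d\}$ or $\{d,b\}$. This is the lattice (b), again a
contradiction.

\smallskip

\emph{Step 5.} If the graph has no edge, $D$ is a subgroup by Step 1. Then $L$
consists of the functions constant on the cosets of $D^\perp$, and is standard
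of type $(1,1)$.

Otherwise fix an edge $\chi\chi'$, and let $U$ and $U'$ be the sets of
neighbours of $\chi'$ and of $\chi$. By Step 2 they are disjoint and contain
no edge. By Step 4 every vertex of $U$ is adjacent to every vertex of $U'$. By
Steps 3 and 4 all other vertices are isolated.

Let $A$ be the set of characters whose primary components lie in $D$ and
outside $U'$, and define $A'$ in the same way with $U$. By \eqref{nonadj}
these are groups, and $D=A\cup A'$ by Step 1. Put $A_0:=A\cap A'$. No prime
occurs both in $U$ and in $U'$, so $p:=[A:A_0]$ and $q:=[A':A_0]$ are coprime
and greater than $1$; we may assume $p<q$. The group $G$ is the union of
$t:=|A_0|$ cosets of $A_0^\perp=A^\perp+A'^\perp$. Each of them splits into
$p$ cosets of $A^\perp$ and into $q$ cosets of $A'^\perp$, and within it any
two cosets of different kinds meet in $k:=|A^\perp\cap A'^\perp|$ points.
Since $L\otimes\Q$ is spanned by the indicator functions of the cosets of
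$A^\perp$ and $A'^\perp$, the lattice $L$ is standard of type $(p,q)$.
\end{proof}

In Theorem \ref{main} the group need not be transitive on the rays. We deal
with this by applying Theorem \ref{lattices} to one orbit, and Lemma
\ref{adjacent} to the others.

\begin{proof}[Proof of Theorem \ref{main}]
Let $L\subset\Z^V$ be the lattice of relations of $X$. The classes $[D_v]$,
with their multiplicities, are the degrees of a minimal system of homogeneous
generators of the Cox ring \cite{cox}. Hence $\Gamma$ permutes them and
preserves the multiplicities. After numbering the rays in each class, we get
an action of $\Gamma$ on $V$ which preserves $L$ and induces the given action
on $\Pic X$.

Let $O\subset V$ be an orbit. By \eqref{rankone} we have
$\sum_{v\in O}[D_v]=-\theta K_X$ with $\theta>0$, so
$\theta^{-1}\one_O\in\Delta(L)$. Therefore restriction identifies $L$ with a
saturated lattice $L_O\subset\Z^O$; in other words, the classes $[D_v]$ for
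$v\in O$ generate $\Pic X$. Moreover $\theta^{-1}\Delta(L_O)$ is a face of
$\Delta(L)$, so $L_O$ is smooth. A generator $\omega$ of $L^\Gamma\cong\Z$
restricts to $\pm\one_O$, and the sum of its values on $O$ is
$\theta\deg\omega$. The sign is thus the same for all orbits, and
$\one\in L$.

Fix one orbit $O$. By Theorem \ref{lattices}, $L_O$ is standard of some type
$(p,q)$, and of type $(1,1)$ in case (ii). So
$$\Pic X=\Lambda^{\oplus t},\qquad
\Lambda:=\Big\{(\alpha,\alpha')\in\Z^p\times\Z^q\ \Big|\
\sum_i\alpha_i=\sum_j\alpha'_j\Big\},$$
and the classes coming from $O$ are the vectors $(\delta_i,\delta_j)$ in each
summand. In each summand $-K_X$ has the same component $\kappa(q\one,p\one)$,
where $\kappa$ is an integer because $p$ and $q$ are coprime. Thus all degrees
in $L$ are multiples of $\kappa$. Any $t$ vertices of $T(p,q)$, multiplied by
$\kappa$ and placed on one ray of $O$ in each class, form a vertex of
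$\Delta(L)$.

Let $v\notin O$. Write $[D_v]=(\alpha^f,\alpha'^f)_{f\in[t]}$ and
$\sigma_f:=\sum_i\alpha^f_i$. As $\one\in L$, we have $\sum_f\sigma_f=1$. We
claim that $[D_v]$ is one of the classes coming from $O$. If $p=q=1$, Lemma
\ref{adjacent} says that at most one $\sigma_f$ is positive, and that it
equals $1$. This proves the claim in that case.

Assume now that $p\geq2$, so that we are in case (i). By \eqref{corner}, some
vertex of $T(p,q)$ has an entry equal to $1$. Removing this entry cuts the
supporting tree in two. Let $I$ be the set of rows on the side of its row, and
$J$ the set of columns on the side of its column. The corresponding element of
the basis in Lemma~\ref{adjacent} is $\one_I(i)+\one_J(j)-1$, and it has
degree $\kappa$. Hence
$$|I|\,q+|J|\,p=pq+1,\quad\text{which implies}\quad
1\leq|I|<p\ \text{ and }\ 2\leq|J|<q.$$
Permuting rows and columns, we obtain all pairs $(I,J)$ of these sizes,
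independently in each summand. So by Lemma \ref{adjacent} the integers
$$c_f(I,J):=\sum_{i\in I}\alpha^f_i+\sum_{j\in J}\alpha'^f_j-\sigma_f$$
are at most $1$, and there is at most one $f$ for which some of them is
positive. The mean of $c_f$ is $\sigma_f/(pq)$. Hence there is exactly one
index $f_0$ with $\sigma_{f_0}>0$, and for $f\neq f_0$ we have $c_f\leq0$ and
$\sigma_f\leq0$.

The group $\Gamma$ permutes the summands transitively, so we may identify
$[t]$ with a quotient of $\Gamma$, with $f_0$ as neutral element. The classes
in the orbit of $v$ generate $\Pic X$, so the $t$ translates of $(\sigma_f)$
form a basis of $\Z^t$. Up to sign, their determinant is the product of the
numbers $\sum_f\sigma_f\chi(f)$, over the characters $\chi$ of $[t]$. Each of
these numbers has real part at least $\sum_f\sigma_f=1$, so all are equal to
$1$. Thus $\sigma_{f_0}=1$ and the other $\sigma_f$ vanish. For $f\neq f_0$
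this forces $c_f=0$. Then $\alpha^f$ and $\alpha'^f$ are constant with sum
zero, hence zero.

Write $(\alpha,\alpha')$ for the component of index $f_0$. The largest value
of $\sum_{i\in I}\alpha_i$ is a positive integer, and so is that of
$\sum_{j\in J}\alpha'_j$. Since $c_{f_0}\leq1$, both are equal to $1$. Now
consider an integer vector of sum $1$ and length greater than $r\geq2$, whose
$r$ largest entries add up to $1$. Its remaining entries are non positive and
have sum zero, so it is a standard basis vector. Therefore $\alpha'=\delta_j$
for some $j$, and $\alpha$ is of the same form if $|I|\geq2$.

If $|I|=1$, then $q\equiv1\pmod p$. In this case $T(p,q)$ has a vertex whose
$j$-th column consists of ones, while every other column has a single non zero
entry. The $p$ basis elements attached to the entries of the $j$-th column
have degree $\kappa$, and their values at $v$ are $\alpha_1,\dotsc,\alpha_p$.
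By Lemma \ref{adjacent}, $\alpha$ is again a standard basis vector. The claim
is proved.

So $\Gamma$ is transitive on the classes of all the rays, and these classes
have a common multiplicity $k$. Hence $L$ itself is standard of type $(p,q)$,
and $\Delta(L)$ is the polytope of $W(p,q,k)^t$. This gives (i) and (ii).

For the converse, the argument in the Example shows that every vertex of the
polytope of $W(p,q,k)$ is supported on a spanning tree. The entries on the
tree are integral affine functions of the remaining entries, which are
therefore lattice coordinates at that vertex. So $W(p,q,k)$ is smooth, and by
symmetry every entry defines a facet. The class of the divisor
$\{s_{fijh}=0\}$ of $W(p,q,k)^t$ does not depend on $h$. Consider the
permutation
$$(f,i,j,h)\mapsto(f+1,i,j,h)\ \text{ for }f<t,\qquad
(t,i,j,h)\mapsto(1,i+1,j+1,h),$$
with $i$ taken modulo $p$ and $j$ modulo $q$. It defines an automorphism of
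$W(p,q,k)^t$ which permutes these classes transitively. They generate the
Picard group, so \eqref{rankone} holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
The Galois group of $F$ acts on $\Pic Y_{\overline F}$ through a finite cyclic
group $\Gamma$. It preserves the degrees of a minimal system of homogeneous
generators of the Cox ring, and its invariants have the same rank as $\Pic Y$.
The proof of Theorem \ref{main} (i) uses only these properties and the fan, so
it applies to $Y_{\overline F}$. Conversely, the automorphism just constructed
has finite order and is defined over $F$. Twisting $W(p,q,k)^t$ by it gives a
variety of Picard number one over $F$.
\end{proof}

\end{document}
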